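\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,array}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title[The normal form of $7$-dimensional model CR hypersurfaces]{A short proof of the normal form for $7$-dimensional model CR hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the Gregorovi\v{c}--Sykes normal form for $2$-nondegenerate model hypersurfaces in $\C^4$. The Levi rank condition is integrated as a matrix Riccati equation, the first order data of a model are classified as two lines in a Hermitian plane, and the higher order terms are normalized by a single rule. No theory of CR symbols is used. Three inequalities in the original tables exclude existing models, and we correct them.
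\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A real analytic, uniformly $2$-nondegenerate hypersurface has at each point a weighted homogeneous model, which takes the place of the quadric of the Levi nondegenerate theory \cite[Theorem 1.1]{GKS}. Gregorovi\v{c} and Sykes \cite{GS} found a complete normal form for these models in $\C^4$. The purpose of this note is to derive their normal form directly from the definition of a model.

We use coordinates $(w,z,\zeta)\in\C\times\C^2\times\C$, with $z$ a column. Following \cite{GKS}, a \emph{$2$-nondegenerate model}, or briefly a \emph{model}, is the germ at $0$ of a $2$-nondegenerate hypersurface
\begin{equation}\label{model}
\Re(w)=P:=z^TH(\zeta,\bar\zeta)\bar z+\Re\left(\bar z^TS(\zeta,\bar\zeta)\bar z\right)
\end{equation}
whose Levi form has constant rank $2$. Here $H$ is Hermitian and invertible, $S$ is symmetric, and both are real analytic. Two models are \emph{equivalent} if a local biholomorphism fixing $0$ maps one onto the other.

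A \emph{pair} $(\bH,\bS)$ consists of an invertible Hermitian $2\times2$ matrix $\bH$ and a holomorphic germ $\bS(\zeta)$ of symmetric $2\times 2$ matrices with $\bS(0)=0\neq\bS'(0)$. Let $M(\bH,\bS)$ be the hypersurface \eqref{model} with
\begin{equation}\label{HS}
H=(\Id-Q\bS)^{-1}\bH,\qquad S=\bH^T(\Id-\bS Q)^{-1}\bS\bH,\qquad\text{where }Q=\bH\,\overline{\bS(\zeta)}\,\bH^T.
\end{equation}
These are the defining equations of \cite{GS}, where $H$ is written as the mean of two expressions that both equal ours.

\begin{theorem}[{cf.\ \cite[Theorem 1.1]{GS}}]\label{main}
Every $2$-nondegenerate model in $\C^4$ is equivalent to $M(\bH,\bS)$ for a pair given by exactly one of the formulas in Propositions \ref{symmetric} and \ref{generic}. In Proposition \ref{symmetric} the pair is unique. In Proposition \ref{generic} it is unique up to finitely many choices, which have the same $\bH$, the same $\bS'(0)$, and their normalized coefficients in the same positions.
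\end{theorem}

The finite ambiguity is the one allowed in \cite[Remark 3.1]{GS}. To remove it, list the real and imaginary parts of the Taylor coefficients of $\bS$ in a fixed order and keep the lexicographically greatest choice. Our formulas are those of \cite[Propositions 3.2--3.5]{GS}, symmetry algebras included, except that three inequalities are relaxed. This change is necessary: Section \ref{comparison} exhibits models that the printed inequalities leave out.

The proof in \cite{GS} starts from the defining equations and the partial normal form of Gregorovi\v{c}, Kol\'a\v{r} and Sykes \cite[Theorems 1.2 and 6.5]{GKS}, and from the list of bigraded symbols in \cite{Sy} (see \cite{SZ} for the underlying canonical form). It then classifies modified symbols and obstructions to first order constancy, and normalizes the expansion of $\bS$ in five separate analyses. None of these results is assumed here.

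Section \ref{invariants} gives short proofs of the three facts that are really needed. Their statements come from the works just cited. The main observation is that, in the coordinates of \cite{GKS}, the Levi rank condition is the first order equation $P_\zeta=\frac12P_z^T\bS'P_z$, which can be solved at once. We obtain it by Segre's elimination of the conjugate variables. Merker and Nurowski \cite{MN} use this elimination for Levi degenerate structures of dimension $5$, and the link between the homogeneous Monge--Amp\`ere equation and Hamiltonian flows is well known \cite{Se,RZ}. Replacing an equivalence by its weight preserving part is an idea from \cite[Theorem 1.1]{GKS}.

Section \ref{normal} proves Theorem \ref{main}. The choice of coefficients to normalize is that of \cite{GS}, but one formula for the action of diagonal matrices and one computation with a shear replace the five analyses. Modified symbols and their obstructions play no role.

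\section{Invariants of models: Hermitian forms and holomorphic curves}\label{invariants}

Write $Z=(z,\zeta)$ and regard real analytic functions as holomorphic functions of independent variables $Z$ and $\bar Z$. The Levi form of $\Re(w)=P(Z,\bar Z)$ is represented by the Jacobian matrix of $\bar Z\mapsto P_Z$. If it is degenerate, then $2$-nondegeneracy is the open condition that the first and second $\bar Z$-derivatives of $P_Z$ span $\C^3$. This is the definition in \cite[Section 11.1]{BER}, written for $P$ independent of $w$.

\begin{proposition}\label{equation}
Every model is equivalent to some $M(\bH,\bS)$. For each pair, $M(\bH,\bS)$ is a model, and it is the only model satisfying
\begin{equation}\label{initial}
P|_{\bar\zeta=0}=z^T\bH\bar z+\tfrac12(\bH\bar z)^T\bS(\zeta)\,\bH\bar z .
\end{equation}
\end{proposition}

\begin{proof}
Write $P=\frac12z^TBz+z^TH\bar z+\frac12\bar z^TS\bar z$, where $B(\zeta,\bar\zeta)$ is the complex conjugate of $S(\zeta,\bar\zeta)$, and put $\bH=H(0,0)$. Taking $w-z^TB(\zeta,0)z$ as the new $w$ makes $B(\zeta,0)=0$, and hence $S(0,0)=0$. Next take $(H(\zeta,0)\bH^{-1})^Tz$ as the new $z$. This does not change $\bar z$ on $\{\bar\zeta=0\}$, so it makes $H(\zeta,0)=\bH$. Both changes preserve the form \eqref{model}, and now \eqref{initial} holds for some symmetric $\bS$ with $\bS(0)=0$.

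Consider any $P$ of the form \eqref{model} satisfying \eqref{initial}. Since $P_{z\bar z}=H$ is invertible, we can use $\xi=P_z$ as a variable in place of $\bar z$. The map $\bar Z\mapsto P_Z$ becomes $(\xi,\bar\zeta)\mapsto(\xi,P_\zeta)$. It has constant rank $2$ exactly when $P_\zeta$, as a function of $(Z,\xi,\bar\zeta)$, is independent of $\bar\zeta$. On $\{\bar\zeta=0\}$ we have $\xi=\bH\bar z$ and $P_\zeta=\frac12\xi^T\bS'\xi$. Thus the Levi form has constant rank $2$ if and only if
\begin{equation}\label{HJ}
P_\zeta=\tfrac12P_z^T\,\bS'(\zeta)\,P_z .
\end{equation}
As $P_z=Bz+H\bar z$, this is a system of ordinary differential equations in $\zeta$ with parameter $\bar\zeta$:
\[
B_\zeta=B\bS'B,\qquad H_\zeta=B\bS'H,\qquad S_\zeta=H^T\bS'H .
\]
The conjugate of \eqref{initial} gives the initial values $(B,H,S)=(Q,\bH,0)$ at $\zeta=0$. The matrix $R=(\Id-Q\bS)^{-1}$ satisfies $R_\zeta=RQ\bS'R$ and $R^T=\Id+\bS RQ$. Hence the unique solution is
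\[
B=RQ,\qquad H=R\bH,\qquad S=\bH^T\bS R\bH,
\]
which is \eqref{HS}.

Conversely, define $B,H,S$ by these formulas. The geometric series for $R$ shows that $H$ is Hermitian and that $B$ and $S$ are symmetric and conjugate to each other. So they define a hypersurface \eqref{model} satisfying \eqref{initial} and \eqref{HJ}. Finally, at $Z=0$ we have $P_Z=(\xi,\frac12\xi^T\bS'(0)\xi)$ with $\xi=\bH\bar z$, so $2$-nondegeneracy is equivalent to $\bS'(0)\ne0$.
\end{proof}

\begin{proposition}\label{equivalence}
The models $M=M(\bH,\bS)$ and $\tilde M=M(\tilde\bH,\tilde\bS)$ are equivalent if and only if
\begin{equation}\label{action}
\tilde\bH=\pm U^T\bH\overline U,\qquad \tilde\bS(\zeta)=U^{-1}\bS(g(\zeta))(U^{-1})^T
\end{equation}
for some $U\in\mathrm{GL}(2,\C)$ and some local biholomorphism $g$ of $(\C,0)$.
\end{proposition}

\begin{proof}
First consider a local biholomorphism fixing $0$ of the form
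\begin{equation}\label{graded}
(w,z,\zeta)\mapsto\big(\gamma(\zeta)w,\,V(\zeta)z,\,g(\zeta)\big).
\end{equation}
Since $\Im(w)$ is free on $\tilde M$, it maps $\tilde M$ into $M$ exactly when $\gamma$ is real, hence constant, and $\gamma\tilde P=P(Vz,g,\overline{Vz},\bar g)$. By the uniqueness in Proposition \ref{equation}, this identity is equivalent to its restriction to $\{\bar\zeta=0\}$, that is, to
\[
\gamma\tilde\bH=V(\zeta)^T\bH\overline{V(0)},\qquad
\gamma\tilde\bH^T\tilde\bS\tilde\bH=\big(\bH\overline{V(0)}\big)^T\bS(g)\,\bH\overline{V(0)} .
\]
The first equation forces $V$ to be constant and turns the second into $\tilde\bS=\gamma V^{-1}\bS(g)(V^{-1})^T$. Put $V=\sqrt\gamma\,U$, the root being imaginary if $\gamma<0$. The two equations become \eqref{action}, with the sign of $\gamma$.

It remains to replace an arbitrary equivalence $\Phi=(\Phi_1,\Phi_2,\Phi_3):\tilde M\to M$ by one of the form \eqref{graded}. In both models the $\zeta$-axis is the leaf of the Levi kernel through $0$, so $\Phi_2(0,0,\zeta)=0$. Moreover,
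\[
\Phi_1+\bar\Phi_1=2P(\Phi_2,\Phi_3,\bar\Phi_2,\bar\Phi_3)\qquad\text{whenever}\qquad w+\bar w=2\tilde P(Z,\bar Z).
\]
Both $P$ and $\tilde P$ vanish for $\bar Z=0$. Putting $w=\bar w=0$ and $\bar Z=0$ therefore gives $\Phi_1(0,z,\zeta)=0$. The dilations $\Lambda_r(w,z,\zeta)=(r^2w,rz,\zeta)$, $r>0$, preserve both models. By the two vanishing statements, $\Lambda_r^{-1}\circ\Phi\circ\Lambda_r$ converges as $r\to0$ to a map \eqref{graded}, which sends $\tilde M$ into $M$. It is invertible because $\gamma(0)$, $V(0)$, $g'(0)$ are the diagonal blocks of the block triangular matrix $d\Phi(0)$.
\end{proof}

Let $\mathfrak s$ be the Lie algebra of the group of all $U$ that carry a given pair to itself in \eqref{action}. By the proof above, it consists of those $X\in\mathfrak u(\bH)$ for which the maps $(w,e^{rX}z,g_r(\zeta))$, $r\in\R$, are symmetries for suitable $g_r$. This is the algebra by which the normal forms are sorted in \cite{GS}.

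We now normalize $\bH$ and $\bS'(0)$. Set
\[
J=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad N_r=\begin{pmatrix}1&ir\\0&1\end{pmatrix}\quad(r\in\R).
\]
The rows of Table \ref{first} are ordered as in \cite[Table 3]{GS}. Its fifth column restates the fourth in the parameters
\[
s=u_1/u_2,\qquad t=u_1u_2\ \text{ in rows 3 and 5},\qquad t=u_1^2\ \text{ in the other rows},
\]
which determine $\diag(u_1,u_2)$ up to sign.

\begin{table}[htbp]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|c|c|c|c|c|}\hline
Row&$\bH$&$A$&\multicolumn{2}{c|}{$D=\{\diag(u_1,u_2)\}$}&$K$\\\hline\hline
1&$\diag(1,\epsilon)$&$\diag(1,\lambda)$&$|u_1|=1,\ u_2=\pm u_1$&$|t|=1,\ s=\pm1$&$D$\\\hline
2&$J$&$\diag(1,e^{i\theta})$&$|u_1|=1,\ u_2=\pm u_1$&$|t|=1,\ s=\pm1$&$D$\\\hline
3&$\diag(1,\epsilon)$&$J$&$|u_1|=|u_2|=1$&$|t|=|s|=1$&$D\cup JD$\\\hline
4&$\diag(1,\epsilon)$&$\diag(1,0)$&$|u_1|=|u_2|=1$&$|t|=|s|=1$&$D$\\\hline
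5&$J$&$J$&$u_1\bar u_2=\pm1$&$|t|=1,\ s\in\R^*$&$D\cup JD$\\\hline
6&$J$&$\sm{1}{1}{1}{0}$&$|u_1|=1,\ u_2=u_1$&$|t|=1,\ s=1$&$D$\\\hline
7&$J$&$\diag(1,0)$&$u_1\bar u_2=\pm1$&$|t|=|s|,\ s\in\R^*$&$\bigcup_rN_rD$\\\hline
\end{tabular}
\medskip
\caption{First order data and their stabilizers $K$. Here $\epsilon=\pm1$, $\lambda>1$ and $0<\theta<\pi$.}\label{first}
\end{table}

\begin{proposition}\label{lines}
The transformations \eqref{action} bring $(\bH,\bS'(0))$ to exactly one entry $(\bH,A)$ of Table \ref{first}. For this entry, the matrices $U$ with $U^T\bH\overline U=\pm\bH$ and $U^{-1}A(U^{-1})^T\in\C A$ form the group $K$ in the table.
\end{proposition}

\begin{proof}
Let $h(x,y)=x^T\bH\bar y$. Binary quadratic forms factor uniquely, so $\bS'(0)=pq^T+qp^T$, and to give $\bS'(0)$ up to the free factor $g'(0)$ is to give the unordered lines $\C p$, $\C q$. Formula \eqref{action} rewrites $\pm h$, $p$, $q$ in the basis formed by the columns of $U$. Thus we are classifying two lines in a Hermitian plane, the form being taken up to sign. The sign $\epsilon$ of $\det\bH$ is an invariant. Put $a=h(p,p)$, $b=h(p,q)$, $d=h(q,q)$.

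If the lines coincide, complete $p$ to an orthogonal basis when $a\neq0$, and to a basis of null vectors when $a=0$. After scaling, this gives row 4 or row 7. If the lines are distinct, scaling the basis $p,q$ gives row 3 when $b=0$ and row 5 when $a=d=0$.

In the remaining case we can order and scale $p,q$, and choose the sign of $h$, so that $a=b=1$. Then $d$ equals the classical invariant
\[
\delta=ad/|b|^2\in\R\setminus\{1\},
\]
which therefore classifies this case. Rows 1, 2 and 6 belong to it, with
\begin{align*}
&\text{row 1:}&p,q&=(1,\pm i\sqrt\lambda)^T,&\delta&=(\lambda+\epsilon)^2/(\lambda-\epsilon)^2,\\
&\text{row 2:}&p,q&=(1,\pm ie^{i\theta/2})^T,&\delta&=-\tan^2(\theta/2),\\
&\text{row 6:}&p,q&=(1,2)^T,\ (1,0)^T,&\delta&=0 .
\end{align*}
Every value in $\R\setminus\{1\}$ occurs exactly once, which proves the first claim.

Suppose that $U^T\bH\overline U=\pm\bH$ and that $U$ preserves each of the two lines. In rows 1, 2, 6 it multiplies $p,q$ by numbers $\alpha,\beta$ with $|\alpha|^2=\alpha\bar\beta=\pm1$, so it is a scalar of modulus one. In rows 3, 4, 5 it is diagonal (in row 4 because it also preserves $p^\perp$), and in row 7 it is upper triangular. The equation $U^T\bH\overline U=\pm\bH$ then amounts to the listed conditions on the diagonal entries, together with $U_{12}\in i\R u_2$ in row 7. Lastly, the lines are interchanged by $\diag(1,-1)$ in rows 1, 2 and by $J$ in rows 3, 5. They cannot be interchanged in row 6, where only one is null.
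\end{proof}

\section{The complete normal form in \texorpdfstring{$\C^4$}{C4}}\label{normal}

Apply Proposition \ref{lines}, and take as the new $\zeta$ the entry $\bS_{12}$ in rows 3 and 5 and the entry $\bS_{11}$ in the other rows. We obtain, respectively,
\begin{equation}\label{prepared}
\bS=A\zeta+\begin{pmatrix}f_1&0\\0&f_2\end{pmatrix}\quad\text{or}\quad
\bS=A\zeta+\begin{pmatrix}0&f_2\\f_2&f_1\end{pmatrix},\qquad f_j=\sum_{k\ge2}c_{j,k}\zeta^k .
\end{equation}
For each $U\in K$, exactly one $g$ in \eqref{action} preserves this form. So $K$ acts on the right on the pairs \eqref{prepared}, and by Section \ref{invariants} \emph{the equivalence classes of models are the orbits of these actions}.

A pair with $f_1=f_2=0$ is called \emph{linear}. For any other pair let $\mu$ be the least $k$ with $(c_{1,k},c_{2,k})\ne(0,0)$, and arrange the coefficients in the sequence
\begin{equation}\label{sequence}
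c_{1,2},\ c_{2,2},\ c_{1,3},\ c_{2,3},\ \dots
\end{equation}
Only to match the conventions of \cite{GS}, in rows 1, 2, 6 we replace the first two terms by $c_{2,2}/\kappa,\ c_{1,2}$, where $\kappa=1-\lambda^2$, $1-e^{2i\theta}$, $-4$, respectively.

The \emph{weight} of $c_{j,k}$ is the vector $(k-1,m_j)$, where $(m_1,m_2)=(-1,1)$ in rows 3 and 5 and $(m_1,m_2)=(2,1)$ otherwise. The first nonzero term of \eqref{sequence} is called a \emph{pivot}. In rows 3 and 4, the first nonzero term whose weight is not proportional to that of this pivot is a second pivot, if such a term exists.

For a nonlinear pair in row 7 we also set
\[
\rho=\frac{c_{2,\mu}}{c_{1,\mu}}\quad\text{if }c_{1,\mu}\ne0,\qquad\quad
\rho=\frac{c_{l,\nu+\mu-1}}{c_{l,\nu}\,c_{2,\mu}}\quad\text{if }c_{1,\mu}=0,
\]
where $f_l$ is the first of $f_1,f_2$ that is not identically zero and $\nu$ is its order of vanishing.

\begin{definition}\label{def}
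A pair \eqref{prepared} is \emph{normal} if it is linear or satisfies the following two conditions.
\begin{itemize}
\item[(N1)] In row 3, $|c_{1,\mu}|\le|c_{2,\mu}|$. In row 5, $c_{2,\mu}\neq0$. In row 7, $\rho$ is real, and $\rho\ge0$ if $c_{1,\mu}\neq0$.
\item[(N2)] The pivots are positive, and in rows 5 and 7 the pivot equals $1$.
\end{itemize}
\end{definition}

The next two propositions list the normal pairs. They are proved together with Theorem \ref{main} in Subsections \ref{ss action}--\ref{ss unique}.

\begin{proposition}\label{symmetric}
The normal pairs with $\mathfrak s\ne0$ are the following, where $\mu\ge2$, $c>0$ and $c'\in\C$.
\begin{enumerate}
\item The linear pair of row 7, with $\mathfrak s=\left\{\sm{\alpha}{ir}{0}{-\bar\alpha}:\alpha\in\C,\ r\in\R\right\}$.
\item The linear pairs of rows 3 and 4, with $\mathfrak s=\{\diag(ir_1,ir_2):r_1,r_2\in\R\}$, and of row 5, with $\mathfrak s=\{\diag(\alpha,-\bar\alpha):\alpha\in\C\}$.
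\item The linear pairs of rows 1, 2 and 6, with $\mathfrak s=i\R\,\Id$.
\item Row 3 with $(f_1,f_2)=(0,c\zeta^\mu)$ and $\mathfrak s=i\R\diag(2-\mu,\mu)$.
\item Row 4 with $(f_1,f_2)=(c'\zeta^{2\mu-1},c\zeta^\mu)$ and $\mathfrak s=i\R\diag(1,2\mu-1)$.
\item Row 4 with $(f_1,f_2)=(c\zeta^\mu,0)$ and $\mathfrak s=i\R\diag(1,\mu)$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{generic}
The normal pairs with $\mathfrak s=0$ are the nonlinear pairs \eqref{prepared} satisfying one of the conditions in Table \ref{second}.
\end{proposition}

\begin{table}[htbp]
\centering
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|p{9.6cm}|l|}\hline
Row&Condition&Lines in \cite{GS}\\\hline\hline
1, 2, 6&the first nonzero term is positive&Table 4: 1--4, 9, 10\\\hline
3&$c_{2,\mu}\ge c_{1,\mu}>0$&Table 4: 5, 6\\
&$c_{2,\mu}>c_{1,\mu}=0$, and the next nonzero term is positive&\\\hline
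4&$c_{1,\mu}>0$, and the next nonzero term is positive&Table 5: 1--6\\
&$c_{2,\mu}>c_{1,\mu}=0$, and the next nonzero term other than $c_{1,2\mu-1}$ is positive&\\\hline
5&$c_{1,\mu}=1$, $c_{2,\mu}\ne0$&Table 4: 7, 8\\
&$c_{1,\mu}=0$, $c_{2,\mu}=1$&\\\hline
7&$c_{1,\mu}=1$, $c_{2,\mu}\ge0$&Table 5: 7--10\\
&$c_{2,\mu}=1$, $f_1$ has finite order $\nu>\mu$, and $c_{1,\nu+\mu-1}/c_{1,\nu}\in\R$&\\
&$c_{2,\mu}=1$, $f_1=0$, and $c_{2,2\mu-1}\in\R$&\\\hline
\end{tabular}
\medskip
\caption{Normal pairs with $\mathfrak s=0$. Terms are those of \eqref{sequence}, and every term mentioned is required to exist.}\label{second}
\end{table}

\subsection{The action of the stabilizer}\label{ss action}

For $U=\diag(u_1,u_2)\in D$ we have $g(\zeta)=t\zeta$ and $\tilde\bS_{ij}(\zeta)=\bS_{ij}(t\zeta)/(u_iu_j)$. Hence each coefficient is multiplied by the character given by its weight:
\begin{equation}\label{weights}
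c_{j,k}\mapsto t^{k-1}s^{m_j}c_{j,k}.
\end{equation}
In row 7 this gives $\rho\mapsto\rho/s$. In rows 3 and 5, the matrix $J$ interchanges $f_1$ and $f_2$.

It remains to treat $N_r$ in row 7. We have
\[
N_r^{-1}\bS(N_r^{-1})^T=\begin{pmatrix}\zeta-2irf_2-r^2f_1&f_2-irf_1\\f_2-irf_1&f_1\end{pmatrix},
\]
and $g$ is the inverse function of the upper left entry. So $\mu$ and $c_{1,\mu}$ are unchanged, and $c_{2,\mu}$ becomes $c_{2,\mu}-irc_{1,\mu}$. If $c_{1,\mu}=0$, then $g=\zeta+2irc_{2,\mu}\zeta^\mu+O(\zeta^{\mu+1})$, the indices $l,\nu$ are unchanged, and $f_l$ becomes
\[
f_l\circ g=f_l+2ir\nu\,c_{2,\mu}c_{l,\nu}\,\zeta^{\nu+\mu-1}+O(\zeta^{\nu+\mu}).
\]
Thus $N_r$ acts by
\begin{equation}\label{shear}
\rho\mapsto\rho-ir\quad\text{if }c_{1,\mu}\ne0,\qquad\quad\rho\mapsto\rho+2i\nu r\quad\text{if }c_{1,\mu}=0 .
\end{equation}

In every row, $K$ preserves $\mu$ and fixes the linear pair. A linear pair is therefore alone in its orbit, and its $\mathfrak s$ is the Lie algebra of $K$. This gives items (1)--(3) of Proposition \ref{symmetric}. From now on all pairs are nonlinear.

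\subsection{Existence}\label{ss exist}

In rows 3 and 5 we obtain (N1) by applying $J$ if necessary. In row 7 we obtain it from \eqref{shear}, followed if necessary by $(t,s)=(1,-1)$. The identity component $D^0$ of $D$ preserves (N1).

Let $\chi$ be the homomorphism on $D$ whose components are the characters \eqref{weights} of the pivots. Its first component is $t^{\mu-1}s^{m_j}$ for some $j$, with $\mu\geq2$. Table \ref{first} shows the following.
\begin{itemize}
\item In rows 5 and 7, $|\chi|$ equals $|s|^{m_j}$ and $|s|^{\mu-1+m_j}$, respectively. The exponents are nonzero, so $\chi(D^0)=\C^*$ and $\ker\chi$ is finite.
\item In the other rows $D$ is compact and the components of $\chi$ are independent characters of the torus $D^0$. So $\chi(D^0)=\chi(D)=(S^1)^n$, where $n$ is the number of pivots. The kernel is finite, except in rows 3 and 4 when $n=1$.
\end{itemize}
In both cases an element of $D^0$ achieves (N2). Hence every orbit contains a normal pair.

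To write Definition \ref{def} out, note that no two weights are proportional in row 3. In row 4 the only proportional weights are those of $c_{2,k}$ and of the later term $c_{1,2k-1}$, the second being twice the first. So the normal pairs of rows 3 and 4 with a single pivot are items (4)--(6) of Proposition \ref{symmetric}. The other nonlinear normal pairs are those of Table \ref{second}.

\subsection{Uniqueness and symmetries}\label{ss unique}

Suppose that $U\in K$ carries a normal pair to a normal pair. Then $U\in D$, except possibly in rows 3 and 5 when $c_{1,\mu}c_{2,\mu}\ne0$. Indeed, in row 7 both values of $\rho$ are real and so is $s$, so \eqref{shear} forces $r=0$. In rows 3 and 5, condition (N1) implies $c_{2,\mu}\neq0$, whereas an element of $JD$ turns $c_{1,\mu}=0$ into $c_{2,\mu}=0$.

If $U\in D$, the same coefficients vanish for the two pairs. In the exceptional case, both have $c_{1,\mu}c_{2,\mu}\neq0$. Either way they have their pivots in the same positions and fall under the same formula. Moreover, $U\in D$ implies $U\in\ker\chi$, by (N2) and the description of $\chi$ above.

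For a pair in Table \ref{second}, $\ker\chi$ is finite. As $[K:D]=2$ in rows 3 and 5, at most $2\,|\ker\chi|$ elements of $K$ carry the pair to a normal pair. Thus its orbit contains finitely many normal pairs, and $\mathfrak s=0$.

For items (4)--(6) of Proposition \ref{symmetric}, the exceptional case does not occur. The group $\ker\chi$ fixes the pair, since the weight of each nonzero coefficient is once or twice that of the pivot. So the pair is the only normal one in its orbit, and its stabilizer is $\ker\chi$. In these three items $\chi$ equals
\[
u_1^{\mu}u_2^{\mu-2},\qquad u_1^{2\mu-1}u_2^{-1},\qquad u_1^{2\mu}u_2^{-2},
\]
respectively, which gives the stated algebras $\mathfrak s$. This completes the proof of Propositions \ref{symmetric} and \ref{generic} and of Theorem \ref{main}.\qed

\section{Comparison with the original tables}\label{comparison}

We refer to the arXiv version of \cite{GS}. Item (1) of Proposition \ref{symmetric} is \cite[Proposition 3.2]{GS}, the model labeled Type VII there. Item (2) is \cite[Proposition 3.3]{GS}, comprising Types IV--VI, and items (3)--(6) are \cite[Proposition 3.4]{GS}.

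Proposition \ref{generic} is \cite[Proposition 3.5]{GS}, with lines matched as in the last column of Table \ref{second}. The tables of \cite{GS} subdivide ours according to whether $\mu=2$, in which case the quadratic coefficients are expressed through parameters $\tau,o_1,o_2$, and according to which coefficients up to the last pivot vanish. By Subsection \ref{ss unique} these distinctions are invariant, so a model also falls under exactly one of the finer formulas.

The following three conditions differ. Each example satisfies Table \ref{second}, so it has $\mathfrak s=0$, but it is equivalent to no entry of the printed tables.

\begin{enumerate}
\item \emph{Row 3.} If $c_{1,\mu}=0$ and the second pivot is $c_{1,\mu'}$, then \cite[Table 4]{GS} also requires $|c_{2,\mu'}|\ge c_{1,\mu'}$. This must be dropped. The orbit of $(f_1,f_2)=(\zeta^3,\zeta^2)$ consists of pairs $(\alpha\zeta^3,\beta\zeta^2)$ and $(\beta\zeta^2,\alpha\zeta^3)$ with $|\alpha|=|\beta|=1$. The former violate this inequality, and the latter violate $c_{2,\mu}>0$.
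\item \emph{Row 5.} If $c_{1,\mu}=1$, then \cite[Table 4]{GS} requires $|c_{2,\mu}|\ge1$. This must be relaxed to $c_{2,\mu}\ne0$. By Subsection \ref{ss action}, $|c_{1,\mu}c_{2,\mu}|$ is an invariant, and it equals $\frac12$ for $(f_1,f_2)=(\zeta^2,\frac12\zeta^2)$.
\item \emph{Row 7.} If $c_{1,\mu}=1$, then \cite[Table 5]{GS} requires $c_{2,\mu}>0$. This must be relaxed to $c_{2,\mu}\ge0$. The whole orbit of $(f_1,f_2)=(\zeta^2,0)$ satisfies $c_{1,2}\neq0$ and $\Re(\rho)=0$.
\end{enumerate}

The first and third corrections agree with the running text of \cite[Sections 3.2 and 3.5]{GS}. Besides evident misprints in exponents, we also read $i\theta_3$ for the entry $\theta_3$ in \cite[Proposition 3.2]{GS}. In the second line of \cite[Table 5]{GS} we attach the exception $\mu'=3$ to the case $o_1=0$, as in the fifth line of that table.

\end{document}
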